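\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\assoc}{\phi^{\mathrm{Array}}_{\mathrm{Assoc}}}
\newcommand{\MAJ}{\operatorname{MAJ}}

\begin{document}
\title{Verifying Nonlinear Integer Arithmetic Beyond Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every ring identity, of any degree, can be verified on standard integer multiplier circuits by short proofs that introduce no new variables. For $n$-bit array, diagonal, Booth, Wallace tree and Karatsuba multipliers, we give cutting planes proofs of size $n^{O(\log n)}$, and OBDD proofs with weakening of size $n^{O(1)}$ under every variable order. This covers associativity, which needs exponential size in resolution and bounded-depth Frege, and for which no subexponential cutting planes proof was known.
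\end{abstract}

\section{Introduction}

Most bit-precise verification of hardware and software ends in a call to a SAT solver. Each arithmetic operation is replaced by a Boolean circuit, the circuits are written as a CNF formula, and the solver is asked to refute it. This works well until the problem depends on the properties of multiplication, at which point even small bit-widths become infeasible.

The ring identities are a natural test of any proposed remedy. A method that is to reason about multipliers should at least be able to confirm that they are commutative, distributive and associative. The run of a solver is a proof in some proof system, so we can first ask whether that system has short proofs of these identities at all.

Clause-learning (CDCL) solvers produce resolution proofs. Beame and Liew~\cite{BL} constructed resolution proofs of all degree two identities, of polynomial size for array, diagonal and Booth multipliers and of size $n^{O(\log n)}$ for Wallace trees. They left open associativity, $(xy)z=x(yz)$, as the missing step towards arbitrary identities. Liew~\cite{Liew} recently showed that resolution cannot take this step: associativity requires resolution proofs of size $2^{\Omega((n/\log n)^{1/4})}$, and it is exponentially hard even for bounded-depth Frege.

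The next candidate is \emph{cutting planes}, the system of linear inequalities that underlies pseudo-Boolean solvers. Liew, Beame, Devriendt, Elffers and Nordstr\"om~\cite{LBDEN} gave cutting planes proofs of optimal length $O(n^2)$ for a large class of degree two identities. Their method does not extend to associativity, whose cutting planes complexity has remained open~\cite{Liew}. There is a clear reason to expect trouble at degree three. Expanding a product of two inputs gives monomials $x_iy_j$, each of which is a wire of the circuit, so the expansion is linear in the variables of the formula. Expanding $(xy)z$ gives monomials $x_iy_jz_\ell$, for which the formula has no variables.

We show that cutting planes nevertheless has short proofs of \emph{all} ring identities. For each fixed identity we obtain proofs of size $n^{O(\log n)}$ on array, diagonal, Booth, Wallace tree and Karatsuba multipliers, in any combination. The degree does not enter the exponent: an identity in $k$ variables whose CNF encoding has size $N$ has a proof of size $N^{O(k+\log N)}$. The method also proves every fixed implication ``these polynomial equations imply that one'' that is valid over the complex numbers.

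Our proofs reduce verification to arithmetic modulo a \emph{critical prime}, a small prime modulo which the two outputs disagree. Modulo a small prime we can afford to try all values of the inputs, and then the degree of the identity is irrelevant. The Chinese remainder theorem guarantees that a critical prime exists. The main step is to locate one inside the proof system, which we do by a binary search over linear forms with small coefficients.

The same forms give proofs of \emph{polynomial} size in the OBDD proof system of Atserias, Kolaitis and Vardi~\cite{AKV}. Bryant~\cite{Bryant} showed that the middle bit of a product needs exponential size OBDDs under every variable order. We find that every fixed ring identity has polynomial size OBDD proofs under every variable order.

As in~\cite{BL}, and in the formula of~\cite{Liew}, our circuits compute exact integer results. We do not obtain short proofs for circuits that omit the high-order half of each product, and we do not know whether the cutting planes bound can be made polynomial.

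\paragraph{Related work}
Residues have long been used to verify arithmetic circuits, from Kimura's residue BDDs~\cite{Kimura} to the multimodular algebraic method of Hofstadler, Kaufmann and Chen~\cite{HKC}. There the Chinese remainder theorem justifies the procedure from outside, whereas we must carry out that step within the proof. Approximating sums of fractions with small prime denominators is a familiar tool in the circuit complexity of division~\cite{HAB}.

Gr\"obner basis methods~\cite{KBK} give short polynomial calculus proofs of ring identities at the word level. However, extracting equalities between bits from an equality between words is exponentially hard in that system~\cite{LBDEN}, and its complexity on bit-level associativity is open~\cite{Liew}. All of our results are for the bit-level CNF formulas.

Binary search over linear forms was used by Beame et al.~\cite{SP} to refute Tseitin formulas in the stabbing planes system. Dadush and Tiwari~\cite{DT} translated those refutations into cutting planes, and Fleming et al.~\cite{FGI} extended this to linear systems over finite fields. We use the translation of~\cite{DT}. From~\cite{LBDEN} we take the idea of summing the equations of individual adders to obtain an equation between words.

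\paragraph{Roadmap:}
Section~\ref{sec:array} develops critical primes and gives the cutting planes proofs for array multipliers, first for associativity and then in general. Sections~\ref{sec:booth} and~\ref{sec:wallace} cover diagonal, Booth and Wallace tree multipliers. Section~\ref{sec:equiv} treats Karatsuba multipliers and equivalence checking. Section~\ref{sec:obdd} gives the polynomial size OBDD proofs.

\section{Notation and Preliminaries}

A \emph{form} is an affine function of the variables with integer coefficients, including the constant term. The literal $\bar x$ is the form $1-x$. The \emph{cube} is the set of real assignments with every variable in $[0,1]$. We write $\|c\|_K$ for the distance from a number $c$ to the nearest multiple of $K$.

A \emph{word} $\w a=a_{W-1}\ldots a_0$ is a sequence of variables and Boolean constants with a \emph{format}, either unsigned or two's complement. We also write $\w a$ for its value, the form $\sum_i w_ia_i$. Here $w_i=2^i$, except that $w_{W-1}=-2^{W-1}$ in two's complement. Padding a word by zero extension or sign extension does not change this form, so we pad freely.

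Each gate of a circuit may be encoded by any constant size set of clauses. Throughout, $N\geq2$ bounds the size of the CNF formula under discussion, and also the lengths of the words and expressions from which it was built.

\begin{definition}
An \emph{expression} is a formula built from variables and integer constants by $+$, $-$ and $\times$. A \emph{ring identity} $L=R$ is a pair of expressions that define the same polynomial over $\mathbb Z$.
\end{definition}

\begin{definition}
A \emph{system} is a set of inequalities $g\geq0$, with $g$ a form, that includes the \emph{Boolean axioms} $x\geq0$ and $1-x\geq0$ for every variable. An equation $g=0$ stands for the pair $g\geq0$, $-g\geq0$. A clause stands for the inequality saying that its literals sum to at least $1$.

A \emph{cutting planes step} takes inequalities $g_i\geq0$ and rationals $\lambda_i\geq0$ such that every variable has an integer coefficient in $\sum_i\lambda_ig_i$. It derives $\lfloor\sum_i\lambda_ig_i\rfloor\geq0$, where the brackets round down the constant term. A \emph{refutation} is a sequence of steps deriving $-1\geq0$. Its \emph{length} is the number of steps and its \emph{size} is the number of bits needed to write it.
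\end{definition}

We use two facts from Cook, Coullard and Tur\'an~\cite{CCT}. Cutting planes polynomially simulates resolution. Also, a length $S$ refutation of a CNF formula of size $N$ can be converted into one of size $(SN)^{O(1)}$. It therefore suffices to bound length. Splitting each step into binary additions and a division changes the size only polynomially.

An equation is a \emph{local consequence} of a system if it is implied over $\{0,1\}$ by $O(1)$ members of the system, where the equation and these members have $O(1)$ variables and coefficients of magnitude $O(1)$. Up to renaming there are finitely many such implications. Since cutting planes is implicationally complete~\cite{Chvatal}, a local consequence can be derived in $O(1)$ steps.

We will describe our proofs from the top down, as case analyses on the values of forms.

\begin{definition}
In a \emph{branching tree} for a system $\Gamma$, each node holds a system, starting with $\Gamma$ at the root, and may enlarge it by cutting planes steps. An internal node then \emph{branches} on a form $f$. It has one child for each integer $c$ from the minimum to the maximum of $f$ on the cube, and that child inherits the system together with $f=c$. A leaf is \emph{closed} if its system contains $-1\geq0$. The tree is a \emph{branching refutation} if all leaves are closed. Its \emph{size} is the number of nodes plus the number of steps.
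\end{definition}

The next proposition is a version of a theorem of Dadush and Tiwari~\cite{DT}, which rests on a lifting lemma of Schrijver~\cite{Schrijver}. We give the short proof.

\begin{proposition}\label{prop:branch}
A branching refutation of size $S$ yields a cutting planes refutation of length $O(S)$.
\end{proposition}

\begin{proof}
Let $s$ be a form and let $\Gamma$ contain $s\geq0$. We claim that a refutation of $\Gamma\cup\{-s\geq0\}$ can be turned into a derivation of $s-1\geq0$ from $\Gamma$ with one more step.

Replace each line $g\geq0$ by $g+\mu s\geq0$, for an integer $\mu\geq0$ chosen as follows. For members of $\Gamma$ take $\mu=0$. For $-s\geq0$ take $\mu=1$, giving the trivial line $0\geq0$. If $g=\lfloor\sum_i\lambda_ig_i\rfloor$ and $g_i$ received $\mu_i$, take $\mu=\lceil\sum_i\lambda_i\mu_i\rceil$. Then
\[
\sum_i\lambda_i(g_i+\mu_is)+\Big(\mu-\sum_i\lambda_i\mu_i\Big)s=\sum_i\lambda_ig_i+\mu s
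\]
is a nonnegative combination of available lines, and it rounds to $g+\mu s$. The last line becomes $\mu s-1\geq0$. Adding $s\geq0$, dividing by $\mu+1$ and rounding gives $s-1\geq0$, proving the claim.

Now work upwards from the leaves. Suppose that a node branches on $f$, with range $[c_0,c_1]$, and that we have refutations for its children. Derive $f\geq c_0$ from the Boolean axioms. Apply the claim with $s=f-c$ for $c=c_0,\ldots,c_1$ in turn. The result $f\geq c_1+1$ contradicts the Boolean axioms in one step. We used each child's refutation once, and added one step per child and two for the node itself.
\end{proof}

Nearly all of our leaves are closed in the following way.

\begin{lemma}\label{lem:round}
Suppose that a rational linear combination of the equations of a system gives $c=Kh+\varepsilon$. Here $c$ is a number, $K$ is a positive integer, $h$ is a form, and $\varepsilon$ is a rational affine function with $|\varepsilon|\leq b$ on the cube. If $\|c\|_K>b$, then the system can be refuted in three steps.
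\end{lemma}

\begin{proof}
For some integer $t$ we have $tK<c-b\leq c+b<(t+1)K$. The functions $b\pm\varepsilon$ are nonnegative on the cube, so they are nonnegative combinations of Boolean axioms. Hence $h\geq(c-b)/K$ and $h\leq(c+b)/K$ are nonnegative combinations of members of the system. They round to $h\geq t+1$ and $h\leq t$, whose sum is $-1\geq0$.
\end{proof}

\begin{definition}
A node \emph{knows} that $f\equiv c\pmod p$ if its system contains $f-c-ph=0$ for some form $h$. To \emph{query $f$ modulo $p$} is to branch on the form obtained by reducing each coefficient of $f$ into $\{0,\ldots,p-1\}$.
\end{definition}

A query modulo $p$ has at most $p(N+1)$ children, however large the coefficients of $f$ are, and each child knows $f\equiv c$ for some integer $c$. Any integer combination of known congruences modulo $p$ can be made known in two steps. By Lemma~\ref{lem:round} with $\varepsilon=0$, a node that knows two incongruent residues for the same form can be closed in $O(1)$ steps.

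\section{Array Multipliers}\label{sec:array}

\subsection{Array Multiplier Construction}

An \emph{adder} has inputs $u_1,u_2,u_3$, a sum-bit $s=u_1\oplus u_2\oplus u_3$ and a carry-bit $c=\MAJ(u_1,u_2,u_3)$. Setting inputs to $0$ gives half adders and wires; the carry-bit of a wire is the constant $0$. The \emph{defect} of the adder is the form $u_1+u_2+u_3-s-2c$. That the defect equals $0$ is a local consequence of the adder's clauses. Our proofs do not depend on how the adders are laid out, so we allow any layout.

\begin{definition}
Let $T$ be a form and $\w o$ a $W$-bit word. A \emph{summation network} with \emph{target} $T$ and output $\w o$ starts with literals and constants arranged in columns, where column $i$ has weight $2^i$. Their weighted sum must agree with $T$ modulo $2^W$ in every coefficient. The network repeatedly feeds up to three bits of a column $i<W$ to an adder, replacing them by the sum-bit in column $i$ and the carry-bit in column $i+1$. At the end, ignoring zeros, each column $i<W$ holds just $o_i$. Bits in higher columns are discarded.

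We require that there is \emph{no overflow}: on the cube, $T$ stays within the range of values that a $W$-bit word in the format of $\w o$ can represent. In particular $|T-\w o|\leq2^W-1$ on the cube.
\end{definition}

\paragraph{Ripple-Carry Adder:}
This is a summation network with target $\w a+\w b$ and one adder in each column. Complementing the bits of $\w b$ and adding $1$ gives a subtractor, with target $\w a-\w b$ and a two's complement output.

\paragraph{Array Multiplier:}
For unsigned operands $\w a$ and $\w b$ of $m$ and $n$ bits, an array multiplier computes the \emph{tableau} $t_{i,j}=a_i\wedge b_j$ and adds its rows one after another with ripple-carry adders. Together these adders form a summation network with target $\sum_{i,j}2^{i+j}t_{i,j}$ and an $(m+n)$-bit output. The target is at most $(2^m-1)(2^n-1)$, so there is no overflow.

\medskip
We will use only the following properties of this circuit.

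\begin{definition}
A circuit with operands $\w a,\w b$ and output $\w c$ is a \emph{row multiplier} if there are integers $\beta_j$ and forms $\delta_j$ (the \emph{digits}) and $r_j$ (the \emph{rows}), for $0\leq j<J\leq N$, such that:
\begin{enumerate}
\item $\w b=\sum_j\beta_j\delta_j$, and each $\delta_j$ is a form in at most three designated bits of $\w b$.
\item Let $\rho$ be an assignment to those bits, and let $\delta$ be the value it gives to $\delta_j$. Then $r_j=\delta\w a$ is an integer combination of $O(N)$ local consequences of $\rho$ and the clauses.
\item $\w c$ is the output of a summation network with target $\sum_j\beta_jr_j$.
\end{enumerate}
\end{definition}

For the array multiplier take $\beta_j=2^j$, $\delta_j=b_j$ and $r_j=\sum_i2^it_{i,j}$. The local consequences in the second condition are the equations $t_{i,j}=\delta a_i$.

\begin{lemma}\label{lem:sum}
For a summation network with target $T$ and output $\w o$, the equation $\w o=T$ can be derived in $O(N)$ steps.
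\end{lemma}

\begin{proof}
Let $Y_i$ be the sum of the defects of the adders in column $i$. The sum $\sum_i2^iY_i$ telescopes to the weighted sum of the initial bits, minus that of the final and discarded bits. Hence there is a form $g$ with
\begin{equation}\label{eq:sum}
\sum_{i<W}2^iY_i=T-\w o-2^Wg .
\end{equation}
Derive that each defect is $0$, and so that $2^Wg=T-\w o$. The Boolean axioms now give $|g|\leq1-2^{-W}$, which rounds to $g=0$.
\end{proof}

\subsection{Overview: Efficient Proofs for Array Multiplier Identities}

Let $\w o^L$ and $\w o^R$ be the outputs of the circuits for the two sides of an identity, padded to a common format and width $W$. The \emph{inequality-constraints} $E$ consist of definitions $e_i=o^L_i\oplus o^R_i$ and the clause $\bigvee_ie_i$. Here $i$ may range over all $W$ positions or over any subset of them. Put
\[
d_i=o^L_i-o^R_i,\qquad D=\w o^L-\w o^R=\sum_{i<W}w_id_i,\qquad\text{where } w_i=\pm2^i .
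\]

\begin{definition}
A prime $p$ is \emph{critical} at a node if the node knows $D\equiv c\pmod p$ for some $c\not\equiv0$.
\end{definition}

\paragraph{Proof Overview:}
Our branching refutations have three stages. (1) Find a small critical prime $p$. (2) Query words modulo $p$ to find a single operation whose output residue does not match its operand residues. (3) Refute that operation. Apart from an initial scan for the lowest disagreeing bit, each stage branches $O(\log n)$ times, with polynomially many children each time.

The difficulty is in the first stage. We cannot test the primes one at a time. The answer $D\equiv0$ is spread over many children, each of which would have to go on to the next prime, so the tree would grow exponentially. We need a single branching that tests many primes together.

If the outputs first differ in bit $\kappa$, then $D/2^{\kappa+1}$ is half an odd integer. We approximate $1/2^{\kappa+1}$ very closely by a sum $\nu_1/p_1+\cdots+\nu_M/p_M$ with small prime denominators. As $\alpha$ runs through the partial sums, $\alpha D$ starts at $0$ and ends far from every integer. Its fractional part can change only at a prime that does not divide $D$. Moreover, up to a small error, this fractional part can be read from a form with small coefficients. So we can find a point of change by binary search.

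\subsection{Finding a Critical Prime}

Let $M=W+1$ and $K=4(M+2)W$, and let $p_1,\ldots,p_M$ be any distinct primes. In the next lemma $d_0,\ldots,d_{W-1}$ are treated as independent variables. Forms are forms in these variables, and the bounds on the rational affine functions $\varepsilon$ hold on all of $[-1,1]^W$.

\begin{lemma}\label{lem:forms}
For each $\kappa<W$ there are forms $f_0=0,f_1,\ldots,f_M$, with coefficients in $[0,K)$ and no constant term, that have the following properties.
\begin{enumerate}
\item[(a)] For each $m\geq1$ there are an integer $\nu_m$, a form $g$ and a function $\varepsilon$ with
\[
f_m-f_{m-1}=K\Big(\nu_m\frac{D}{p_m}+g\Big)+\varepsilon,\qquad|\varepsilon|\leq W .
\]
\item[(b)] For each $\sigma\in\{-1,1\}$ there are a form $g$ and a function $\varepsilon$ such that the equations $d_0=\cdots=d_{\kappa-1}=0$ and $d_\kappa=\sigma$ linearly imply
\[
f_M=K/2+Kg+\varepsilon,\qquad|\varepsilon|\leq K/4+W .
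\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=p_1\cdots p_M\geq2^{W+1}$, and let $\alpha$ be a multiple of $1/Q$ nearest to $2^{-\kappa-1}$. The integers $Q/p_m$ have greatest common divisor $1$, so $\alpha=\sum_m\nu_m/p_m$ for some integers $\nu_m$. Let $\alpha_m=\sum_{j\leq m}\nu_j/p_j$, so that $\alpha_0=0$ and $\alpha_M=\alpha$.

Write each number $K\alpha_mw_i$ as the sum of a multiple of $K$, an integer in $[0,K)$ and a fraction in $[0,1)$. Multiplying by $d_i$ and summing over $i$ gives
\begin{equation}\label{eq:split}
K\alpha_mD=Kg_m+f_m+\varepsilon_m,
\end{equation}
where $g_m$ and $f_m$ are forms, the coefficients of $f_m$ lie in $[0,K)$, and those of $\varepsilon_m$ lie in $[0,1)$.

Subtracting consecutive instances of~\eqref{eq:split} gives (a), with $g=g_{m-1}-g_m$ and $\varepsilon=\varepsilon_{m-1}-\varepsilon_m$. The $W$ coefficients of this $\varepsilon$ lie in $(-1,1)$, so $|\varepsilon|\leq W$.

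The equations in (b) imply $D=2^\kappa(2h+1)$ for a form $h$. Let $\eta=(\alpha-2^{-\kappa-1})D$. Then $|\eta|\leq2^W/(2Q)\leq1/4$, and $\alpha D=h+\frac12+\eta$. Substituting in~\eqref{eq:split} with $m=M$ gives
\[
f_M=K/2+K(h-g_M)+(K\eta-\varepsilon_M),
\]
which is (b).
\end{proof}

\begin{lemma}\label{lem:prime}
Suppose that $p_1,\ldots,p_M\leq\Lambda$. There is a branching tree for $E$ of size $\Lambda N^{O(\log N)}$ in which every leaf either is closed or has a critical prime among $p_1,\ldots,p_M$.
\end{lemma}

\begin{proof}
Branch on $d_0,d_1,\ldots$ in turn, stopping at the first nonzero value. On the one path where all are $0$, each equation $e_i=0$ is a local consequence, and these equations contradict the clause $\bigvee_ie_i$. At most $2W$ paths remain. Each has $d_0=\cdots=d_{\kappa-1}=0$ and $d_\kappa=\pm1$ for some $\kappa$. Fix one, and take the forms of Lemma~\ref{lem:forms} for this $\kappa$.

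When we branch on $f_m$ we denote its value by $c_m$, and we set $c_0=0$. Call $m$ \emph{far} if $\|c_m\|_K>mW$ and \emph{near} otherwise. Thus $0$ is near.

\paragraph{Initialization:}
Branch on $f_M$. If $M$ is near, then
\[
\|c_M-K/2\|_K\geq K/2-MW=K/4+2W .
\]
By Lemma~\ref{lem:forms}(b) the equations at this node give $c_M-K/2=Kg+\varepsilon$ with $|\varepsilon|\leq K/4+W$, so Lemma~\ref{lem:round} closes the node. On all other branches $M$ is far.

\paragraph{Inductive Step:}
Given a near index $\ell$ and a far index $r>\ell+1$, branch on $f_m$ for $m=\lfloor(\ell+r)/2\rfloor$. Replace $\ell$ by $m$ if $m$ is near, and replace $r$ by $m$ otherwise.

\paragraph{End:}
After at most $\lceil\log_2M\rceil$ rounds we have an $m$ such that $m-1$ is near and $m$ is far. By the triangle inequality, $\|c_m-c_{m-1}\|_K>W$. Query $D$ modulo $p_m$. If the residue is nonzero then $p_m$ is critical. Otherwise the node has an equation $D=p_mh$ for some form $h$, and Lemma~\ref{lem:forms}(a) gives
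\[
c_m-c_{m-1}=K(\nu_mh+g)+\varepsilon,\qquad|\varepsilon|\leq W .
\]
Again Lemma~\ref{lem:round} closes the node.

\paragraph{Size Bound:}
Each $f_m$ has at most $2KW+1=O(W^3)$ integer values on the cube. Below each of the $2W$ initial paths we branch on $O(\log W)$ such forms, and then make one query with at most $\Lambda(N+1)$ children. The total size is $\Lambda N^{O(\log N)}$.
\end{proof}

\subsection{Proofs of Array Multiplier Associativity}

\begin{definition}
The SAT instance $\assoc(n)$ has unsigned $n$-bit inputs $\w x,\w y,\w z$. It contains four array multipliers, computing
\[
\w u=\w x\w y,\qquad\w v=\w y\w z,\qquad\w o^L=\w u\w z,\qquad\w o^R=\w x\w v,
\]
and the inequality-constraints $E$. In the last two multipliers $\w z$ and $\w x$ are padded to $2n$ bits, so $W=4n$.
\end{definition}

This is the formula that requires resolution size $2^{\Omega((n/\log n)^{1/4})}$~\cite{Liew}. To refute it we need to handle a single multiplier modulo $p$.

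\begin{definition}
A multiplier with operands $\w a,\w b$ and output $\w c$ is \emph{faulty modulo $p$} at a node if the node knows $\w a\equiv A$, $\w b\equiv B$ and $\w c\equiv C\pmod p$ for integers with $C\not\equiv AB$. A family of multipliers is \emph{checkable} if, for every prime $p$, every such node that contains the multiplier's clauses has a branching refutation of size $(Np)^{O(\log N)}$.
\end{definition}

\begin{lemma}\label{lem:row}
Row multipliers are checkable.
\end{lemma}

\begin{proof}
For $0\leq j\leq J$ define
\[
F_j=\sum_{i<j}\beta_i(r_i-A\delta_i).
\]
This is a form because $A$ is a constant. We have $F_0=0$. By Lemma~\ref{lem:sum} we can derive $F_J=\w c-A\w b$, after which we know $F_J\equiv C-AB\not\equiv0$. A binary search with $O(\log N)$ queries modulo $p$ finds a $j$ for which we know that $F_j\equiv0$ and that $F_{j+1}$ has a nonzero residue.

Branch on the designated bits of $\delta_j$, giving it a value $\delta$, and derive $r_j=\delta\w a$. In the identity
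\[
F_{j+1}-F_j=\beta_j\big((r_j-\delta\w a)+\delta(\w a-A)-A(\delta_j-\delta)\big),
\]
each of the three terms on the right is known to be $0$ modulo $p$. So we also know $F_{j+1}\equiv0$, and can close the node.

The tree has depth $O(\log N)$. Each node has at most $p(N+1)$ children and makes $O(N)$ steps.
\end{proof}

\begin{theorem}\label{thm:assoc}
$\assoc(n)$ has a cutting planes refutation of size $n^{O(\log n)}$.
\end{theorem}

\begin{proof}
Here $N=O(n^2)$. Apply Lemma~\ref{lem:prime} with the first $4n+1$ primes, which are all $O(n\log n)$. At a leaf with critical prime $p$, query the seven words $\w x,\w y,\w z,\w u,\w v,\w o^L,\w o^R$ modulo $p$.

If one of the four multipliers is faulty, apply Lemma~\ref{lem:row}. If none is, then $\w o^L$ and $\w o^R$ received the same residue, because multiplication modulo $p$ is associative. We then know $D\equiv0$, and since $p$ is critical we can close the node. This branching refutation has size $n^{O(\log n)}$, and Proposition~\ref{prop:branch} completes the proof.
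\end{proof}

\subsection{Proofs of Arbitrary Ring Identities}

The last proof used only the fact that the identity holds modulo enough primes. We state the general result in those terms, which lets us include hypotheses.

\begin{definition}
A \emph{conditional identity} is a statement
\[
(L_1=R_1\wedge\cdots\wedge L_t=R_t)\ \Longrightarrow\ L=R
\]
about expressions in $k\geq1$ variables, where $t\geq0$. A prime $p$ is \emph{good} if the statement holds for all values of the variables in $\mathbb F_p$.

An \emph{instance} of the statement has a word for each node of each expression. The variables are represented by $k$ input words and the constants by constant words. Sums and differences are computed by summation networks with targets $\w a\pm\w b$, and products by multipliers. Equal subexpressions may share a circuit. The instance consists of the clauses of these circuits, clauses equating the bits of the words for $L_s$ and $R_s$ (padded to a common format and width) for each $s$, and the inequality-constraints $E$ on the words for $L$ and $R$.
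\end{definition}

\begin{theorem}\label{thm:general}
Let $\phi$ be an instance of size at most $N$, built with checkable multipliers, of a conditional identity in $k$ variables. If there are $N+1$ good primes that are at most $\Lambda$, then $\phi$ has a cutting planes refutation of size $(N\Lambda)^{O(k+\log N)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:prime} with $W+1$ of the good primes. At a leaf with critical prime $p$, query the input words modulo $p$, obtaining residues $\xi\in\mathbb F_p^k$. Once the residue of the word for a subexpression is known, call the subexpression \emph{right} if that residue is its value at $\xi$, and \emph{wrong} otherwise. Variables and constants are right. We close any branch on which one form receives two different residues.

\paragraph{Initialization:}
Suppose that $L_s(\xi)\neq R_s(\xi)$ for some $s$. Derive the equation between the words for $L_s$ and $R_s$ from the equalities of their bits, and query both words. On the branches that stay open they have the same residue, so one of $L_s,R_s$ is wrong. If there is no such $s$, then $L(\xi)=R(\xi)$ because $p$ is good. Query $\w o^L$ and $\w o^R$. Since $p$ is critical, their residues differ on the branches that stay open, so one of $L,R$ is wrong.

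\paragraph{Inductive Step:}
We maintain a wrong node $v$ of an expression tree. The \emph{live} tree is what remains of the subtree of $v$ after deleting every right node together with its descendants. Suppose that it has $\ell\geq2$ nodes. Walk down from $v$, always to the child with the larger live subtree, until reaching a node $u$ whose live subtree has at most $3\ell/4$ nodes. This subtree has at least $\max\{1,(3\ell/4-1)/2\}\geq\ell/4$ nodes. Query the word for $u$, and replace $v$ by $u$ if $u$ is wrong. In either case at most $3\ell/4$ nodes remain live.

\paragraph{End:}
After $O(\log N)$ queries, $v$ is wrong and both of its children are right. If $v$ is a sum or a difference, Lemma~\ref{lem:sum} gives its word a second, different residue, and we close the branch. If $v$ is a product then its multiplier is faulty modulo $p$, and we use checkability.

\paragraph{Size Bound:}
The first stage has size $\Lambda N^{O(\log N)}$. It is followed by $k+O(\log N)$ queries with at most $\Lambda(N+1)$ children each, and then by refutations of size $(N\Lambda)^{O(\log N)}$. Now apply Proposition~\ref{prop:branch}.
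\end{proof}

\begin{corollary}\label{cor:main}
For instances built with checkable multipliers:
\begin{enumerate}
\item[(a)] Every ring identity in $k$ variables has cutting planes proofs of size $N^{O(k+\log N)}$. The constant in the exponent does not depend on the identity.
\item[(b)] Every fixed conditional identity that holds over $\mathbb C$ has cutting planes proofs of size $N^{O(\log N)}$.
\end{enumerate}
For a fixed statement with $n$-bit inputs and circuits of size $n^{O(1)}$, both bounds are $n^{O(\log n)}$.
\end{corollary}

\begin{proof}
In (a) every prime is good, so we can take $\Lambda=O(N\log N)$. In (b), Hilbert's Nullstellensatz puts a power of $L-R$ in the ideal generated over $\mathbb Q$ by the $L_s-R_s$. Clearing denominators gives $c(L-R)^e=\sum_sU_s(L_s-R_s)$ for some $e\geq1$, a nonzero integer $c$ and integer polynomials $U_s$. Every prime not dividing $c$ is good, so again $\Lambda=O(N\log N)$ suffices.
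\end{proof}

\section{Diagonal Multipliers and Booth Multipliers}\label{sec:booth}

A diagonal multiplier has the same tableau as an array multiplier, but passes each carry-bit down to the following row of adders. This changes only the layout of the summation network, so it is a row multiplier.

The signed versions of both circuits give $t_{i,j}$ the product of the weights of $a_i$ and $b_j$, and have an $(m+n)$-bit two's complement output. A term of negative weight enters the network by sign extension, or as a complemented literal together with a constant. The positive weights sum to less than $2^{m+n-1}$, as do the magnitudes of the negative weights, so there is no overflow. Using the signed weights in $\beta_j$ and $r_j$ shows that these too are row multipliers.

A radix four Booth multiplier takes two's complement operands $\w a$ of $m$ bits and $\w b$ of $n$ bits, with $n$ even. With $b_{-1}=0$, its digits are
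\[
\delta_j=b_{2j-1}+b_{2j}-2b_{2j+1}\qquad(0\leq j<n/2),
\]
which satisfy $\w b=\sum_j4^j\delta_j$. For each $j$ it selects the $(m+1)$-bit word for $0$, $\w a$ or $2\w a$, according to $|\delta_j|$, and complements every bit if $b_{2j+1}=1$. Call the resulting two's complement word $\w u_j$, and let $r_j=\w u_j+b_{2j+1}$. A summation network with target $\sum_j4^jr_j$ produces the $(m+n)$-bit output.

\begin{lemma}\label{lem:booth}
Booth multipliers are row multipliers.
\end{lemma}

\begin{proof}
Fix the three bits of $\delta_j$, giving it the value $\delta$. As a local consequence, each bit of $\w u_j$ equals a constant, a bit of $\w a$, or the complement of a bit of $\w a$. If $b_{2j+1}=0$ then $\delta\geq0$, and the weighted sum of these equations is $\w u_j=\delta\w a$. If $b_{2j+1}=1$ then $\delta\leq0$, and the sum is $\w u_j=-|\delta|\w a-1$. In both cases $r_j=\delta\w a$.

On the cube $|r_j|\leq2^m$. The target therefore has magnitude at most $2^m(2^n-1)/3<2^{m+n-1}$, and there is no overflow.
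\end{proof}

The same proof works in radix two. There $\delta_j=b_{j-1}-b_j$ and $\beta_j=2^j$, the word $\w u_j$ has $m$ bits and is complemented when $b_j=1$, and the target has magnitude at most $2^{m-1}(2^n-1)$. Lemma~\ref{lem:row} and Corollary~\ref{cor:main} now give the following.

\begin{theorem}
Every fixed ring identity has cutting planes proofs of size $n^{O(\log n)}$ for diagonal multipliers and for Booth multipliers.
\end{theorem}

\section{Wallace Tree Multipliers}\label{sec:wallace}

\subsection{Wallace Tree Multiplier Construction}

A Wallace tree multiplier applies layers of adders to the tableau until each column has at most two bits. It then adds the two remaining rows with a carry-lookahead adder. If this last adder were a ripple-carry adder, the circuit would be a row multiplier. So only the last adder needs attention.

\paragraph{Carry-Lookahead Adder:}
Let the two rows have bits $a_i,b_i$ for $i<W$. The adder has \emph{propagate} and \emph{generate} variables $P_I,G_I$ for a family of intervals $I$ of columns. The family includes the single columns, for which $P_i=a_i\oplus b_i$ and $G_i=a_i\wedge b_i$. Each longer interval $I$ is partitioned into shorter intervals $I_1<\cdots<I_r$ of the family, with $r\leq4$, and
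\[
P_I=\bigwedge_sP_{I_s},\qquad G_I=\bigvee_s\Big(G_{I_s}\wedge\bigwedge_{t>s}P_{I_t}\Big).
\]
The carries are $c_0=0$ and variables $c_1,\ldots,c_W$. Each $c_{i+1}$ is computed from some $c_j$ with $j\leq i$, and a partition of $[j,i]$ into at most four intervals of the family, by
\[
c_{i+1}=\Big(c_j\wedge\bigwedge_sP_{I_s}\Big)\vee\bigvee_s\Big(G_{I_s}\wedge\bigwedge_{t>s}P_{I_t}\Big).
\]
The outputs are $o_i=a_i\oplus b_i\oplus c_i$. On a correct computation the disjuncts are mutually exclusive, so $\oplus$ may be used in place of $\vee$, as in~\cite{BL}. The argument below applies to both versions.

\subsection{Ring Identity Proofs for Wallace Tree Multipliers}

\begin{lemma}\label{lem:cla}
Clauses expressing $c_{i+1}=\MAJ(a_i,b_i,c_i)$ for all $i<W$ have polynomial size resolution derivations from the clauses of a carry-lookahead adder.
\end{lemma}

\begin{proof}
Resolution is closed under substituting literals and constants, so we may take the input bits to be distinct variables. Fix an assignment to $a_i,b_i,c_i,c_{i+1}$ that violates the constraint. We give a polynomial size decision tree that always extends it to falsify a clause. Read from the leaves upwards, this tree is a resolution derivation of a clause forbidding the assignment.

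Say that a value is \emph{forced} if it follows from the values read so far and $O(1)$ gates. We can read a forced variable while keeping only one path open, since on the other value $O(1)$ further queries falsify a clause.

Read $P_{i-1},P_{i-2},\ldots$ until some $P_j=0$, and put $j=-1$ if there is none. If $j\geq0$, read $a_j$ and $b_j$; if they differ then the gate for $P_j$ is violated. Now $G_t=0$ is forced for $j<t<i$. The values of $P_i$, $G_i$ and, when $j\geq0$, of $G_j$ are also forced.

By induction on length, $P_I$ and $G_I$ are forced for each interval $I$ of the family with $j\leq\max I\leq i$, and $P_I=0$ if $j\in I$. Indeed, the induction hypothesis covers all parts of $I$ except those lying wholly below $j$. If there is such a part, then a later part contains $j$, and its propagate value $0$ makes the lower parts irrelevant. In the same way $c_{j+1},\ldots,c_{i+1}$ are forced in turn: the earlier carry in the definition is either already known or is conjoined with a propagate value $0$.

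The forced values are those that the adder computes on any input consistent with the values read for columns $j,\ldots,i$. They therefore satisfy $c_{i+1}=\MAJ(a_i,b_i,c_i)$, and one of them conflicts with the initial assignment. There are $O(W)$ cases, each forcing $O(N)$ values.
\end{proof}

\begin{theorem}
Every fixed ring identity has cutting planes proofs of size $n^{O(\log n)}$ for Wallace tree multipliers.
\end{theorem}

\begin{proof}
Derive the clauses of Lemma~\ref{lem:cla} for every carry-lookahead adder in the instance. Together with the definitions of the outputs, they describe ripple-carry adders on the same variables. Every addition is now performed by a summation network and every multiplication by a row multiplier, so Corollary~\ref{cor:main} applies.
\end{proof}

The shape of the reduction tree played no role, so the theorem also holds for Dadda multipliers.

\section{Proving Equivalence Between Multipliers}\label{sec:equiv}

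Theorem~\ref{thm:general} allows a different circuit for each product. Equivalence of two multipliers is therefore an instance of the identity $xy=xy$. The two circuits need not have a tableau in common, because each is checked on its own. We illustrate this with a multiplier that never computes the full tableau.

\begin{definition}
A \emph{Karatsuba multiplier} on $n$-bit operands $\w a,\w b$ is either a row multiplier or, for $n\geq8$, the following circuit. With $\ell=\lceil n/2\rceil$, split the operands into low and high parts,
\[
\w a=\w a^{(0)}+2^\ell\w a^{(1)},\qquad\w b=\w b^{(0)}+2^\ell\w b^{(1)} .
\]
Summation networks compute $\w a^{(2)}=\w a^{(0)}+\w a^{(1)}$ and $\w b^{(2)}=\w b^{(0)}+\w b^{(1)}$. Three Karatsuba multipliers on at most $\ell+2$ bits compute $\w c^{(s)}=\w a^{(s)}\w b^{(s)}$ for $s=0,1,2$. A final summation network computes
\[
\w c=\w c^{(0)}+2^\ell\big(\w c^{(2)}-\w c^{(0)}-\w c^{(1)}\big)+2^{2\ell}\w c^{(1)} .
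\]
To meet the no overflow condition, $\w c$ is a two's complement word that retains its extra high-order bits.
\end{definition}

\begin{lemma}
Karatsuba multipliers are checkable.
\end{lemma}

\begin{proof}
Suppose that the multiplier is faulty modulo $p$. If it is a row multiplier, use Lemma~\ref{lem:row}. Otherwise query the nine words $\w a^{(s)},\w b^{(s)},\w c^{(s)}$ modulo $p$. Of the five linear equations in the definition, two hold identically and three are derivable by Lemma~\ref{lem:sum}. Close every branch whose residues violate one of them.

On a remaining branch, one of the three smaller multipliers is faulty, since otherwise these equations would give $C\equiv AB$. Continue with that multiplier. After $O(\log n)$ rounds we reach a faulty row multiplier, so the total size is $(Np)^{O(\log N)}$.
\end{proof}

Corollary~\ref{cor:main}, with Lemma~\ref{lem:cla} for any carry-lookahead adders, now yields:

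\begin{theorem}
The equivalence of any two $n$-bit array, diagonal, Booth, Wallace tree or Karatsuba multipliers has a cutting planes proof of size $n^{O(\log n)}$. The same bound holds for every fixed conditional identity valid over $\mathbb C$, built with any mixture of these multipliers.
\end{theorem}

\section{Polynomial Size OBDD Proofs}\label{sec:obdd}

Our cutting planes proofs use binary search because they can hold a congruence only inside a case analysis. An OBDD can express the congruence as a single line. This lets us replace each search by an induction.

\begin{definition}
Fix an order of the variables. An \emph{OBDD refutation}~\cite{AKV} of a CNF formula is a sequence of OBDDs in that order, ending in the constant $0$. Each one represents a clause of the formula, is the conjunction of two earlier lines, or is implied by an earlier line (\emph{weakening}). Its size is the total number of nodes.
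\end{definition}

\begin{theorem}\label{thm:obdd}
Let $\phi$, $k$ and $\Lambda$ be as in Theorem~\ref{thm:general}, where the multipliers are row multipliers, Wallace tree multipliers or Karatsuba multipliers. Under every variable order, $\phi$ has an OBDD refutation of size $(N\Lambda)^{O(k)}$. In particular, every fixed ring identity, and every fixed conditional identity valid over $\mathbb C$, has OBDD proofs of size $n^{O(1)}$.
\end{theorem}

\begin{proof}
Call a Boolean function \emph{simple} if it is determined by the residues of $O(k)$ forms modulo numbers of magnitude $(N\Lambda)^{O(1)}$. In any order, an OBDD can compute it by keeping the residues of the partial sums, so it has size $(N\Lambda)^{O(k)}$. If a form has polynomially bounded coefficients, then one such residue determines its exact value. In particular, clauses are simple.

Conjunction and weakening let us derive any simple consequence of $O(1)$ simple lines in size $(N\Lambda)^{O(k)}$. We refute $\phi$ with $N^{O(1)}$ inferences of this kind. Resolution steps are among them, so Lemma~\ref{lem:cla} disposes of the carry-lookahead adders. Whenever we sum equations or congruences, we add them one at a time, so that each partial sum is a simple line. Fix good primes $p_1,\ldots,p_M\leq\Lambda$ for use in Lemma~\ref{lem:forms}, and let $p$ be any one of them.

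\paragraph{Summation Networks:}
Use the notation of Lemma~\ref{lem:sum}. Summing defects gives $Y_i=0$ for each column $i$. Summing these modulo $p$ gives $T-\w o-2^Wg\equiv0$ by~\eqref{eq:sum}. We must still derive $g=0$, and now we may use only small coefficients. The coefficients of $g$ itself are $O(N)$, by~\eqref{eq:sum} and the no overflow condition.

Choose one literal $\ell_j$ of each variable so that $T-\w o=\tau-\sum_j\tau_j\ell_j$ with every $\tau_j\geq0$. Then $\tau$ is the maximum of $T-\w o$ on the cube, so $\tau<2^W$. For an affine function $z=z_0+\sum_jz_j\ell_j$, put $\langle z\rangle=\lfloor z_0\rfloor+\sum_j\lceil z_j\rceil\ell_j$. At Boolean points, $z\geq0$ implies $\langle z\rangle\geq0$. Define
\[
H_i=\Big\langle2^{-i}\sum_{j<i}2^jY_j\Big\rangle .
\]
These forms have polynomially bounded coefficients. We have $H_0=0$, and the usual identities for nested floors and ceilings give $H_{i+1}=\langle(H_i+Y_i)/2\rangle$. So $H_i\geq0$ and $Y_i=0$ imply $H_{i+1}\geq0$, and we reach $H_W\geq0$.

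By~\eqref{eq:sum}, $H_W=\langle2^{-W}(T-\w o)\rangle-g$. In the literals $\ell_j$, the first term has no positive coefficient and its constant is at most $0$. Hence $g\leq0$. The same argument with all signs reversed gives $g\geq0$. We conclude that $\w o\equiv T\pmod p$.

\paragraph{Multipliers:}
Consider a digit $\delta_j$ of a row multiplier. For each assignment $\rho$ to its bits, summing local consequences gives the line ``$\rho$ implies $r_j\equiv\delta\w a$''. These at most eight lines imply $r_j\equiv\delta_j\w a$. By induction on $j$ we derive
\[
\sum_{i<j}\beta_ir_i\equiv\w a\cdot\sum_{i<j}\beta_i\delta_i\pmod p,
\]
a line that depends on three residues. Together with the congruence for the summation network, this gives $\w c\equiv\w a\w b$. For a Karatsuba multiplier, the same line follows from the lines for its three smaller multipliers and its three networks.

\paragraph{Expressions:}
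Working upwards through each expression, derive that each word is congruent to its subexpression evaluated on the input words. Such a line depends on $k+1$ residues. The bitwise equalities then give $L_s\equiv R_s$ as a condition on the $k$ input residues, for each $s$. Conjoin these one at a time; the result still depends only on those $k$ residues. Since $p$ is good, it implies $L\equiv R$. We thus obtain $D\equiv0\pmod{p_m}$ for every $m$.

\paragraph{Output Bits:}
Let $W$ again be the width of $\w o^L$ and $\w o^R$. We derive $d_\kappa=0$ for $\kappa=0,1,\ldots,W-1$ in turn. Take the forms of Lemma~\ref{lem:forms} for the current $\kappa$. By part (a), the lines $\|f_{m-1}\|_K\leq(m-1)W$ and $D\equiv0\pmod{p_m}$ imply $\|f_m\|_K\leq mW$. Starting from $f_0=0$, we reach $\|f_M\|_K\leq MW$.

Use the earlier lines $d_i=0$, for $i<\kappa$, to delete those terms from $f_M$ one at a time. If $d_\kappa=\pm1$, then by part (b) the remaining form is at distance at least $K/4-W>MW$ from every multiple of $K$. The resulting line therefore implies $d_\kappa=0$.

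Finally, each $d_i=0$ gives $e_i=0$, and resolving with $\bigvee_ie_i$ ends the refutation. The last sentence of the theorem follows by choosing $\Lambda$ as in Corollary~\ref{cor:main}.
\end{proof}

\section{Discussion}

The lower bound for associativity~\cite{Liew} showed that resolution cannot verify all ring identities efficiently. It left the possibility that degree three is also exponentially hard for reasoning with linear inequalities, since the circuits have no variables for triple products. We have ruled this out. Cutting planes proves every fixed ring identity in quasipolynomial size, directly from the clauses of the usual circuits. Critical strips~\cite{BL} reduce the problem to a few columns of each multiplier. Critical primes keep every column, but reduce each word to $O(\log n)$ bits of information in a way that survives repeated multiplication.

These are existence results. We have not optimized the exponents, and we do not claim that present solvers find these proofs. The proofs do suggest what a solver would need: the ability to branch on linear forms whose coefficients are the bit weights, scaled and reduced modulo a small number.

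It remains open whether associativity has polynomial size cutting planes proofs. For a fixed identity, each line in the proof of Theorem~\ref{thm:obdd} can be evaluated with $O(\log n)$ bits of communication under any partition of the variables. A superpolynomial lower bound would therefore need an argument that does not apply to all proofs with low-communication lines, as the usual interpolation arguments do.

It also remains to understand arithmetic modulo $2^n$. An instance built from truncated array multipliers and ripple-carry adders is a subformula of one of our instances in which only the low $n$ output bits are compared. Restoring the omitted columns, which for a fixed identity enlarges the formula by a constant factor, thus makes short proofs available. Without those columns a truncated product does not respect residues modulo odd primes, and our method does not apply. Whether truncated associativity has subexponential cutting planes proofs is a natural next question.

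\begin{thebibliography}{99}

\bibitem{AKV} A.~Atserias, P.~G. Kolaitis and M.~Y. Vardi. Constraint propagation as a proof system. In \emph{Principles and Practice of Constraint Programming (CP)}, 2004.

\bibitem{SP} P.~Beame, N.~Fleming, R.~Impagliazzo, A.~Kolokolova, D.~Pankratov, T.~Pitassi and R.~Robere. Stabbing planes. In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2018. arXiv:1710.03219.

\bibitem{BL} P.~Beame and V.~Liew. Towards verifying nonlinear integer arithmetic. arXiv:1705.04302, 2017.

\bibitem{Bryant} R.~E. Bryant. On the complexity of VLSI implementations and graph representations of Boolean functions with application to integer multiplication. \emph{IEEE Transactions on Computers}, 40(2):205--213, 1991.

\bibitem{Chvatal} V.~Chv\'atal. Edmonds polytopes and a hierarchy of combinatorial problems. \emph{Discrete Mathematics}, 4(4):305--337, 1973.

\bibitem{CCT} W.~Cook, C.~R. Coullard and G.~Tur\'an. On the complexity of cutting-plane proofs. \emph{Discrete Applied Mathematics}, 18(1):25--38, 1987.

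\bibitem{DT} D.~Dadush and S.~Tiwari. On the complexity of branching proofs. In \emph{Computational Complexity Conference (CCC)}, 2020. arXiv:2006.04124.

\bibitem{FGI} N.~Fleming, M.~G\"o\"os, R.~Impagliazzo, T.~Pitassi, R.~Robere, L.-Y. Tan and A.~Wigderson. On the power and limitations of branch and cut. In \emph{Computational Complexity Conference (CCC)}, 2021. arXiv:2102.05019.

\bibitem{HAB} W.~Hesse, E.~Allender and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{Journal of Computer and System Sciences}, 65(4):695--716, 2002.

\bibitem{HKC} C.~Hofstadler, D.~Kaufmann and C.~Chen. Avoiding big integers: parallel multimodular algebraic verification of arithmetic circuits. arXiv:2603.09501, 2026.

\bibitem{KBK} D.~Kaufmann, A.~Biere and M.~Kauers. Incremental column-wise verification of arithmetic circuits using computer algebra. \emph{Formal Methods in System Design}, 56:22--54, 2020.

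\bibitem{Kimura} S.~Kimura. Residue BDD and its application to the verification of arithmetic circuits. In \emph{Design Automation Conference (DAC)}, 1995.

\bibitem{Liew} V.~Liew. Associativity of multiplication is hard for resolution. arXiv:2610.08988, 2026.

\bibitem{LBDEN} V.~Liew, P.~Beame, J.~Devriendt, J.~Elffers and J.~Nordstr\"om. Verifying properties of bit-vector multiplication using cutting planes reasoning. In \emph{Formal Methods in Computer-Aided Design (FMCAD)}, 2020.

\bibitem{Schrijver} A.~Schrijver. On cutting planes. \emph{Annals of Discrete Mathematics}, 9:291--296, 1980.

\end{thebibliography}
\end{document}
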